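# A short proof of the quantum Frobenius exact sequence at every root of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lentner proved that, at any root of unity, the positive part of Lusztig's quantum group is an extension of a possibly sign-twisted enveloping algebra by a small quantum group, and he determined the types of both. We give a short proof of the whole theorem. The Frobenius map comes from a rank-one relation, its kernel from a dual lattice, and exactness from a dimension count. We use no rank-two commutation formula, no classification of Nichols algebras, and no earlier theorem about roots of unity.

## 1. The theorem

### Notation

Let $\mathfrak g$ be a complex semisimple Lie algebra with positive roots $\Phi^+$, simple roots $\alpha_i$ and root lattice $Q$. Put $Q^+=\sum_i\mathbb N\alpha_i$. Normalize the invariant form so that the short roots of each simple factor have $(\beta,\beta)=2$. Let $q\in\mathbb C$ be a root of unity of any order $\ell\ge1$. Set
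$$d_\beta=\tfrac12(\beta,\beta),\qquad d=\max_\beta d_\beta,\qquad \beta^\vee=\beta/d_\beta,\qquad a_{ij}=(\alpha_i^\vee,\alpha_j),$$
$$r=\operatorname{ord}(q^2),\qquad \ell_\beta=\operatorname{ord}(q^{2d_\beta})=r/\gcd(r,d_\beta).$$
A subscript $i$ stands for $\alpha_i$.

Our Hopf algebras are braided. They are $Q^+$-graded, with only scalars in degree $0$, and tensor products are multiplied by the rule
$$(x\otimes y)(x'\otimes y')=q^{(|y|,|x'|)}xx'\otimes yy'.$$
For such bialgebras the antipode exists automatically and is preserved by graded bialgebra maps.

Let $\Lambda$ be any lattice between the root and weight lattices. A $Q$-graded space is a Yetter–Drinfeld module over $\Lambda$, with $\mu\in\Lambda$ acting in degree $\nu$ by $q^{(\mu,\nu)}$. All our Hopf algebra maps are graded, so the theorem below holds in this Yetter–Drinfeld category for every $\Lambda$.

### The algebras

**Lusztig's algebras.** Let $U=U_q^{\mathcal L}(\mathfrak g)^+$ be the positive part of the divided power quantum group at $q$. Let $u\subset U$ be the subalgebra generated by the root vectors $E_\beta$ with $\ell_\beta>1$, and let $u_+$ be its augmentation ideal. The definitions of $U$ and $E_\beta$ are recalled in §2.

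**Nichols algebras.** For $\Gamma\subset\Phi^+$, let $\mathcal B(\Gamma)$ be the Nichols algebra with one primitive generator in each degree $\gamma\in\Gamma$. Apart from its grading, it depends only on the braiding matrix $(q^{(\gamma,\gamma')})$. When $r>d$, the small quantum group $u_q(\mathfrak g)^+$ is by definition $\mathcal B(\{\alpha_i\})$. We also put $u_q(0)^+=\mathbb C$.

**The target.** Put $\beta^*=\ell_\beta\beta$. For simple $\mathfrak g$,
$$\beta^*=r\beta\ \text{ for all }\beta\ \text{ if }\gcd(r,d)=1,\qquad \beta^*=r\beta^\vee\ \text{ for all }\beta\ \text{ otherwise.}\tag{1}$$
So in general the $\beta^*$ are the positive roots of a semisimple Lie algebra $\mathfrak g^{(\ell)}$, with simple roots $\alpha_i^*$ and simple coroots $h_i=\alpha_i^\vee/\ell_i$. Let $Q^*$ be its root lattice, $e_i,f_i$ its Chevalley generators, and $\mathfrak n$ the subalgebra generated by the $e_i$.

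Put $\sigma_i=q^{d_i\ell_i^2}=\pm1$. Since $\alpha_i^*=d_i\ell_i^2h_i$, we have
$$q^{(\alpha_i^*,\nu)}=\sigma_i^{(h_i,\nu)}\qquad(\nu\in Q^*).\tag{2}$$
Thus the braiding on $Q^*$ is given by signs, and $q^{(\alpha_i^*,\alpha_i^*)}=1$. Define a bicharacter $\kappa:Q^*\times Q^*\to\{\pm1\}$ by $\kappa(\alpha_i^*,\alpha_j^*)=q^{(\alpha_i^*,\alpha_j^*)}$ for $i<j$ and $\kappa(\alpha_i^*,\alpha_j^*)=1$ for $i\ge j$. Then
$$\kappa(\mu,\nu)\kappa(\nu,\mu)=q^{(\mu,\nu)}.\tag{3}$$

Let $H=U(\mathfrak g^{(\ell)})^+$ be the space $U(\mathfrak n)$ with the operations
$$x\star y=\kappa(|x|,|y|)\,xy,\qquad \Delta x=\sum\kappa(|x_{(1)}|,|x_{(2)}|)\,x_{(1)}\otimes x_{(2)}.$$
By (3), $H$ is a braided Hopf algebra generated by the primitive elements $e_i$. It is the enveloping algebra of $\mathfrak n$, regarded as a Lie algebra in the symmetric category of $Q^*$-graded spaces with bracket
$$x\star y-q^{(|x|,|y|)}y\star x=\kappa(|x|,|y|)[x,y].$$
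If the braiding on $Q^*$ is trivial, then $H$ is the ordinary Hopf algebra $U(\mathfrak n)$.

### Statement

**Theorem** (Lentner [Le, Theorems 5.4 and 6.1]). *Let $\mathfrak g$ be simple and let $q$ be any root of unity. There is an exact sequence of braided Hopf algebras*
$$u_q(\mathfrak g^{(0)})^+\hookrightarrow U_q^{\mathcal L}(\mathfrak g)^+\xrightarrow{\ \mathrm{Fr}\ }U(\mathfrak g^{(\ell)})^+ .$$
*More precisely:*

**(a)** *There is a unique Hopf algebra map $\mathrm{Fr}:U\to H$ with $\mathrm{Fr}(E_i^{(\ell_i)})=e_i$ and $\mathrm{Fr}(E_i^{(a)})=0$ for $0<a<\ell_i$. It is surjective.*

**(b)** *The algebra $u$ is a normal Hopf subalgebra of dimension $\prod_{\beta\in\Phi^+}\ell_\beta$. It equals both the left and the right coinvariants of $\mathrm{Fr}$, and $\ker\mathrm{Fr}=u_+U=Uu_+$.*

**(c)** *We have $u\cong u_q(\mathfrak g^{(0)})^+$, with primitive generators $E_\gamma$ for $\gamma\in\Gamma$, as in the table. In the last row, as in [Le], the parameter of the small quantum group is $q^{-1}$.*

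| Condition | Cases | $\mathfrak g^{(0)}$ | $\Gamma$ |
|---|---|---|---|
| $r=1$ | $\ell=1,2$ | $0$ | empty |
| $r>d$ | all cases not in another row | $\mathfrak g$ | simple roots |
| $r=d=2$ | $B_n,\ C_n,\ F_4$ with $\ell=4$ | $A_1^{\times n},\ D_n,\ D_4$ | base of the short roots |
| $r=d=3$ | $G_2$ with $\ell=3,6$ | $A_2$ | base of the short roots |
| $r=2,\ d=3$ | $G_2$ with $\ell=4$ | $A_3$ | $\alpha_2,\ \alpha_1,\ 2\alpha_1+\alpha_2$ ($\alpha_1$ short) |

**(d)** *The root system of $\mathfrak g^{(\ell)}$ is dual to that of $\mathfrak g$ for $B_n,C_n,F_4$ with $4\mid\ell$ and for $G_2$ with $3\mid\ell$. Otherwise it is that of $\mathfrak g$. The braiding of $H$ is symmetric, and it is nontrivial exactly in these cases:*

- *$\ell\equiv2\pmod 4$, and $\mathfrak g$ is simply laced of rank at least $2$, or $C_{n\ge3}$, $F_4$ or $G_2$;*
- *$\ell\equiv4\pmod 8$, and $\mathfrak g$ is $B_{n\ge3}$ or $F_4$.*

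For semisimple $\mathfrak g$, the sequence is the tensor product of the sequences for the simple factors. Sections 2–5 apply directly to semisimple $\mathfrak g$.

### Earlier proofs

Lusztig [L1] obtained the sequence for $\ell$ odd, and prime to $3$ in type $G_2$. In [L2, Chapter 35] he constructed $\mathrm{Fr}$ under the weaker hypothesis that $\ell_i>-a_{ij}$ whenever $i\ne j$ and $\ell_j\ge2$. McGerty [Mc] constructed $\mathrm{Fr}$ by Hall algebras when $r$ is prime to all the $d_i$.

Lentner [Le] proved the general case. He quotes Lusztig's results on $u$ and $\mathrm{Fr}$, and identifies $u$ using coproduct computations and Heckenberger's classification [He]. He then reduces pairs of roots to rank two, where he checks normality and computes the brackets of the quotient from Lusztig's commutation formulas. We know of no other proof of the full statement.

There are related results in other settings. Andruskiewitsch, Angiono and Rossi Bertone [AAR] obtain such extensions for Nichols algebras of diagonal type, using distinguished pre-Nichols algebras and a centrality hypothesis; see also Angiono and Vay [AV]. Finkelberg, Travkin, Wan and Yang [FTWY] treat quantum supergroups at all orders. They divide the whole quantum supergroup by an ideal generated from the image of the dual integral forms. They then identify the quotient through its PBW basis, its primitive elements and a rank-one bracket.

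### What is new

The theorem is Lentner's. Our contribution is a proof that removes each of his three computations.

1. **No quotient has to be identified.** We construct $\mathrm{Fr}$ directly, for all orders at once, by comparing two lowest weight modules (§3).
2. **Normality needs no case analysis.** It follows from the existence of $\mathrm{Fr}$ and a dimension count (§§4–5).
3. **No coproduct of a nonsimple root vector is computed.** Degrees and orthogonality give the primitive generators. The dimensions of the Nichols algebras come from the case $r>d$ of the same proof (§6).

Several ingredients have precedents. Fiebig [F] derived the Frobenius pull-back of simple modules from binomial identities, using graded spaces with operators; §3 uses that point of view to construct the homomorphism itself. The description of the small quantum group as the image of a De Concini–Kac form is well known [ABG], and the dual lattice version is used in [FTWY]. The triangularity argument in §5 goes back to Milnor and Moore [MM].

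## 2. Textbook input

Let $\mathbf U$ be the quantized enveloping algebra over $\mathbb C(v)$, with generators $E_i,F_i,K_i^{\pm1}$. Put $v_i=v^{d_i}$ and
$$[n]_i=\frac{v_i^n-v_i^{-n}}{v_i-v_i^{-1}},\qquad {n\brack t}_i=\frac{[n]_i\cdots[n-t+1]_i}{[t]_i!},\qquad E_i^{(t)}=\frac{E_i^t}{[t]_i!},\qquad F_i^{(t)}=\frac{F_i^t}{[t]_i!}.$$
The binomials are Laurent polynomials for all $n\in\mathbb Z$. Among the defining relations are
$$K_iE_jK_i^{-1}=v^{(\alpha_i,\alpha_j)}E_j,\qquad K_iF_jK_i^{-1}=v^{-(\alpha_i,\alpha_j)}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}}.\tag{4}$$

Let $R\subset\mathbb C(v)$ be the ring of rational functions regular at $q$. Let $L\subset\mathbf U^+$ be the $R$-subalgebra generated by the $E_i^{(n)}$. Then $U=L/(v-q)L$.

A *Hopf form* is a symmetric bilinear form for which different degrees are orthogonal, $\langle1,1\rangle=1$, and $\langle x,yz\rangle=\langle\Delta x,y\otimes z\rangle$. Tensors are paired factor by factor.

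We use the following standard facts. None of them is specific to roots of unity.

**(F1) Basic structure** [L2, §§1.4, 3.1, 3.2, 3.4]. Multiplication gives $\mathbf U^-\otimes\mathbf U^0\otimes\mathbf U^+\cong\mathbf U$. The algebra $\mathbf U^+$ is a braided Hopf algebra, with $v$ in place of $q$, and
$$\Delta E_i^{(n)}=\sum_{a+b=n}v_i^{ab}E_i^{(a)}\otimes E_i^{(b)}.\tag{5}$$
For an integral weight $\lambda$, the Verma module $\mathbf U^+m_0$ of lowest weight $-\lambda$ is free of rank one over $\mathbf U^+$. On $\mathbf U^+_\nu m_0$ we have
$$\begin{aligned}F_i^{(a)}E_j^{(b)}&=E_j^{(b)}F_i^{(a)}\qquad(i\ne j),\\ F_i^{(a)}E_i^{(b)}&=\sum_{t=0}^{\min(a,b)}{a-b+(\alpha_i^\vee,\lambda-\nu)\brack t}_i\,E_i^{(b-t)}F_i^{(a-t)}.\end{aligned}\tag{6}$$

**(F2) Braid automorphisms** [L2, 37.1.3]. There are algebra automorphisms $T_i=T''_{i,1}$ of $\mathbf U$ with $T_iE_i=-F_iK_i$, $T_iF_i=-K_i^{-1}E_i$, $T_iK_j=K_jK_i^{-a_{ij}}$ and, for $j\ne i$,
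$$T_iE_j=\sum_{s+t=-a_{ij}}(-v_i)^{-t}E_i^{(s)}E_jE_i^{(t)},\qquad T_iF_j=\sum_{s+t=-a_{ij}}(-v_i)^{t}F_i^{(t)}F_jF_i^{(s)}.$$

**(F3) The PBW theorem** [L2, 1.2.3, 1.4.4, 38.2.3, 41.1.4, 41.1.7]. Fix a reduced expression $s_{i_1}\cdots s_{i_N}$ of the longest element of the Weyl group. Put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ and $E_{\beta_k}^{(n)}=T_{i_1}\cdots T_{i_{k-1}}E_{i_k}^{(n)}$, and write $E_\beta=E_\beta^{(1)}$. The monomials
$$E^{(c)}=E_{\beta_N}^{(c_{\beta_N})}\cdots E_{\beta_1}^{(c_{\beta_1})},\qquad c\in\mathbb N^{\Phi^+},$$
form an $R$-basis of $L$. They are pairwise orthogonal for Lusztig's Hopf form on $\mathbf U^+$, and
$$\langle E^{(c)},E^{(c)}\rangle=P_c^{-1},\qquad\text{where } P_c=\prod_{\beta\in\Phi^+}\prod_{s=1}^{c_\beta}\bigl(1-v^{-2d_\beta s}\bigr).$$

**(F4) Nichols algebras** [AS, Proposition 2.10]. Let $T$ be the free algebra on primitive generators $x_\gamma$ of degrees $\gamma\in\Gamma$. For any choice of nonzero values $\langle x_\gamma,x_\gamma\rangle$ there is a unique Hopf form on $T$. The quotient of $T$ by its radical is $\mathcal B(\Gamma)$.

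**(F5) Classical modules** [Hu, §21.4]. Let $V$ be the simple $\mathfrak g^{(\ell)}$-module with a lowest weight vector $m_0$ of weight $-\lambda$, where $(h_i,\lambda)=k\in\mathbb N$ for all $i$. The annihilator of $m_0$ in $U(\mathfrak n)$ is $\sum_iU(\mathfrak n)e_i^{k+1}$.

## 3. The Frobenius map: proof of (a)

**Lemma 1.** *Write $l=\ell_i$. At $v=q$, for all integers $n$ and $m$,*
$${ln\brack t}_i=0\quad(0<t<l),\qquad {ln\brack l}_i=\sigma_i^{\,n-1}n,\qquad {m\brack l}_i=\pm\lfloor m/l\rfloor .$$

*Proof.* Let $\eta=q^{d_il}=\pm1$, so that $\sigma_i=\eta^l$. At $v=q$, the Laurent polynomial $[ln]_i/[l]_i$ equals $n\eta^{n-1}$, and $[ln+s]_i=\eta^n[s]_i\ne0$ for $0<s<l$. If $l>1$, then $[ln]_i=0$, which gives the first formula. For the other two, pair each factor of the numerator with the factor of $[l]_i!$ whose argument is congruent to it modulo $l$. ∎

We have $E_i^{(l)}E_i^{(m-l)}={m\brack l}_iE_i^{(m)}$, and this binomial is nonzero at $q$ for $m\ge l$. So $U$ is generated by the $E_i^{(a)}$ with $1\le a\le\ell_i$. In particular, $\mathrm{Fr}$ is unique if it exists.

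Let $\mathcal E$ be the free graded algebra on these symbols, and let $\pi:\mathcal E\to U$ be the natural surjection. Define an algebra surjection $\phi:\mathcal E\to H$ by the formulas in (a). We must show that $\ker\pi\subset\ker\phi$.

Fix $x\in\ker\pi$, homogeneous of degree $\mu$. Choose an even integer $k$ larger than the height of $\mu$. Define $\lambda$ by $(\alpha_i^\vee,\lambda)=k\ell_i$, so that $(h_i,\lambda)=k$ for all $i$.

A *test module* is a $Q^+$-graded complex vector space $M$ with $M_0=\mathbb Cm_0\neq 0$, together with operators $E_i^{(a)}$ and $F_i^{(a)}$ of degrees $a\alpha_i$ and $-a\alpha_i$, for $1\le a\le\ell_i$. We require only that (6) holds on each $M_\nu$ at $v=q$, where $E_i^{(0)}=F_i^{(0)}=1$. No Serre relations are imposed.

Let $y$ be a word of degree $-\mu$ in the $F_i^{(a)}$. Using (6), move the $F$'s in $yx\,m_0$ to the right, where they kill $m_0$. This gives
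$$yx\,m_0=c(y)\,m_0,\tag{7}$$
with a scalar $c(y)$ that is *the same in every test module*. We compare two test modules.

**The first test module.** In the Verma module of (F1), the lattice $Lm_0$ is stable under the $E_i^{(a)}$, and by (6) also under the $F_i^{(a)}$. Its reduction modulo $v-q$ is a test module. There $xm_0=\pi(x)m_0=0$. Hence $c(y)=0$ for every $y$.

**The second test module.** Take $V$ as in (F5), and let $V_\nu$ be its weight space of weight $\nu-\lambda$. This space is zero unless $\nu\in Q^*\cap Q^+$. On $V_\nu$ define
$$E_i^{(\ell_i)}=\kappa(\alpha_i^*,\nu)\,e_i,\qquad F_i^{(\ell_i)}=\sigma_i\,\kappa(\nu,\alpha_i^*)\,f_i,\qquad E_i^{(a)}=F_i^{(a)}=0\quad(0<a<\ell_i).$$
We check (6). Put $n=(h_i,\lambda-\nu)\in\mathbb Z$, so that $(\alpha_i^\vee,\lambda-\nu)=\ell_in$.

Suppose first that $a<\ell_i$ or $b<\ell_j$. Then $F_i^{(a)}E_j^{(b)}=0$. On the right side of (6), the only product of operators that can be nonzero occurs when $i=j$ and $t=a=b<\ell_i$. Its coefficient vanishes by Lemma 1.

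Now let $a=\ell_i$ and $b=\ell_j$. Since $\kappa$ is a bicharacter with values $\pm1$, on $V_\nu$ we have
$$\bigl[F_i^{(\ell_i)},E_j^{(\ell_j)}\bigr]=\sigma_i\,\kappa(\nu,\alpha_i^*)\,\kappa(\alpha_j^*,\nu)\,\kappa(\alpha_j^*,\alpha_i^*)\,[f_i,e_j].$$
For $i\ne j$ this is zero, as required. For $i=j$, the operator $[f_i,e_i]$ acts on $V_\nu$ by $n$. By (2), (3) and the evenness of $k$, the commutator is
$$\sigma_i^{\,1+(h_i,\nu)}\,n=\sigma_i^{\,n-1}n={\ell_in\brack\ell_i}_i .$$
This is (6), because only its terms $t=0$ and $t=\ell_i$ survive. So $V$ is a test module.

**Conclusion.** By (7), $yx\,m_0=0$ in $V$ for every $y$. Since $V$ is simple, each nonzero vector of $V_\mu$ is sent to a nonzero multiple of $m_0$ by some word in the $f_i$. Therefore $xm_0=0$ in $V$.

For homogeneous $h\in U(\mathfrak n)$ we have $E_i^{(\ell_i)}(hm_0)=(e_i\star h)m_0$. It follows that $xm_0=\phi(x)m_0$, where $\phi(x)$ acts as an element of $U(\mathfrak n)$. By (F5) and the choice of $k$, the annihilator of $m_0$ is zero in degree $\mu$. Hence $\phi(x)=0$.

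So $\phi$ descends to an algebra surjection $\mathrm{Fr}:U\to H$. By (5), it respects the coproduct of each generator $E_i^{(a)}$ with $a\le\ell_i$. This proves (a). ∎

## 4. The small algebra

**Lemma 2.** *The algebra $u$ is a Hopf subalgebra of $U$ with basis*
$$\{E^{(c)}:\ c_\beta<\ell_\beta\text{ for all }\beta\}.$$
*It has a nondegenerate Hopf form for which this basis is orthogonal.*

*Proof.* Consider the dual lattice
$$L^\vee=\{x\in\mathbf U^+:\langle x,L\rangle\subset R\}.$$
The lattice $L$ is closed under product and, by (5), under coproduct. These operations are adjoint for the Hopf form, so $L^\vee$ is closed under both as well. By (F3), $L^\vee$ has basis $P_cE^{(c)}$. In particular $L^\vee\subset L$, and the image $u'$ of $L^\vee$ in $U$ is a Hopf subalgebra.

We have $P_c(q)\ne0$ exactly when $c_\beta<\ell_\beta$ for all $\beta$. So $u'$ has the stated basis. This basis contains every $E_\beta$ with $\ell_\beta>1$. Each of its members is a scalar multiple of a product of such root vectors, because the factorials involved are nonzero at $q$. Hence $u'=u$.

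The form is $R$-valued on $L^\vee$. If $x\in L^\vee\cap(v-q)L$, then $\langle x,L^\vee\rangle\subset(v-q)R$. So the form descends to a Hopf form on $u$. The basis is orthogonal, with nonzero squared norms $P_c(q)^{-1}$. ∎

The space $U_{\alpha_i}$ is one-dimensional, so $E_{\alpha_i}$ is a nonzero multiple of $E_i$. In particular $E_i^{(a)}\in u$ for $a<\ell_i$.

## 5. Exactness: proof of (b)

Lemma 2 gives $\dim u=\prod_\beta\ell_\beta$. The Hilbert series of $U$, $u$ and $H$ are, in this order, the three products in the identity
$$\prod_{\beta\in\Phi^+}\frac1{1-t^\beta}=\prod_{\beta\in\Phi^+}\frac{1-t^{\ell_\beta\beta}}{1-t^\beta}\cdot\prod_{\beta\in\Phi^+}\frac1{1-t^{\ell_\beta\beta}}.\tag{8}$$

Homogeneous elements of $u_+$ are nilpotent, since $u$ is finite-dimensional. The algebra $H$ has no nonzero homogeneous nilpotents, since $U(\mathfrak n)$ is a domain. Thus $\mathrm{Fr}(u_+)=0$. As $u$ is a subcoalgebra, the algebra map
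$$\rho=(\mathrm{id}\otimes\mathrm{Fr})\Delta:U\to U\otimes H$$
satisfies $\rho(a)=a\otimes1$ for $a\in u$.

Choose a homogeneous basis $(b_s)$ of $H$ and homogeneous lifts $\tilde b_s\in U$, with $b_0=1$ and $\tilde b_0=1$. For $a\in u$,
$$\rho(a\tilde b_s)=a\otimes b_s+(\text{terms whose second factor has smaller height than }b_s).$$
Let $z=\sum_sa_s\tilde b_s$, with $a_s\in u$ not all zero. Let $n$ be the largest height of a $b_s$ with $a_s\ne0$. The part of $\rho(z)$ whose second factor has height $n$ is
$$\sum_{\operatorname{ht}b_s=n}a_s\otimes b_s\ne0.\tag{9}$$
So $z\neq0$, and the $\tilde b_s$ are left linearly independent over $u$. By (8), they form a basis of $U$ as a left $u$-module.

Now write any nonzero $z\in U$ as $\sum_sa_s\tilde b_s$.

- If $\rho(z)=z\otimes1$, then (9) forces $n=0$, so $z\in u$. Thus $u$ is the space of right coinvariants.
- We have $\mathrm{Fr}(z)=\sum_s\varepsilon(a_s)b_s$, where $\varepsilon$ is the counit. Thus $\ker\mathrm{Fr}=u_+U$.

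The same argument with $(\mathrm{Fr}\otimes\mathrm{id})\Delta$ and the products $\tilde b_sa$ shows that $u$ is the space of left coinvariants and that $\ker\mathrm{Fr}=Uu_+$.

It remains to see that $u$ is stable under the adjoint action
$$\operatorname{ad}(x)a=\sum q^{(|x_{(2)}|,|a|)}x_{(1)}\,a\,S(x_{(2)}).$$
It suffices to treat $x=E_i^{(\ell_i)}$, as the other generators of $U$ lie in $u$. By (5), $\Delta x-x\otimes1-1\otimes x\in u\otimes u$, and hence $S(x)+x\in u$. So for homogeneous $a\in u$,
$$\operatorname{ad}(x)a\equiv xa-q^{(|x|,|a|)}ax\pmod u .$$
Since $\rho(x)=x\otimes1+1\otimes e_i$, the right side is coinvariant: the two terms involving $a\otimes e_i$ cancel. It therefore lies in $u$. This proves (b). ∎

## 6. The type of the kernel: proof of (c)

**Lemma 3.** *Let $\Gamma\subset\Phi^+$. Suppose that $\ell_\gamma>1$ and $E_\gamma$ is primitive for each $\gamma\in\Gamma$. If these $E_\gamma$ generate $u$, or if $\dim\mathcal B(\Gamma)=\dim u$, then $u\cong\mathcal B(\Gamma)$ as graded Hopf algebras, with $E_\gamma$ corresponding to $x_\gamma$.*

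*Proof.* Let $T$ be as in (F4), and let $\psi:T\to u$ be the Hopf algebra map $x_\gamma\mapsto E_\gamma$. Pull the form of Lemma 2 back to $T$. Its radical $J$ contains $\ker\psi$, and $T/J=\mathcal B(\Gamma)$ by (F4).

If $\psi$ is onto, then $J=\ker\psi$, because the form on $u$ is nondegenerate. If the dimensions agree, then both inequalities in
$$\dim T/J\le\dim T/\ker\psi\le\dim u$$
are equalities. So again $\psi$ is onto and $J=\ker\psi$. ∎

If $r=1$, then all $\ell_\beta=1$ and $u=\mathbb C$. Three cases remain.

**Case 1: $r>d$.** Here we allow $\mathfrak g$ to be semisimple. We give the standard argument that the $E_i$ generate $u$.

All $\ell_\beta$ exceed $1$. Also $\ell_i>-a_{ij}$, since $-a_{ij}>1$ forces $d_i=1$ and then $\ell_i=r>d\ge-a_{ij}$. So all denominators in (4) and (F2) are units of $R$.

Let $D^-$, $D^0$ and $D^+$ be the $R$-subalgebras of $\mathbf U$ generated by the $F_i$, the $K_i^{\pm1}$ and the $E_i$ respectively. By (4), $D=D^-D^0D^+$ is a subalgebra. By (F2), it is stable under every $T_i$. Hence $E_\beta\in D\cap\mathbf U^+$, and this intersection is $D^+$ by the triangular decomposition.

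So the $E_i$ generate $u$, and Lemma 3 gives $u\cong u_q(\mathfrak g)^+$. In particular,
$$\dim u_q(\mathfrak g)^+=r^{|\Phi^+|}\quad\text{for every simply laced }\mathfrak g\text{ and every }q\text{ with }r>1.\tag{10}$$

**Case 2: $r=d>1$.** Now $\ell_\beta=r$ for short roots and $\ell_\beta=1$ for long roots. The short roots form a simply laced root system. Its type $\mathfrak g^{(0)}$ is $A_1^{\times n}$, $D_n$, $D_4$, $A_2$ for $\mathfrak g=B_n$, $C_n$, $F_4$, $G_2$ respectively. Let $\Gamma$ be its base contained in $\Phi^+$, so that $\mathcal B(\Gamma)=u_q(\mathfrak g^{(0)})^+$.

All degrees of $u$ lie in $\mathbb N\Gamma$, and no $\gamma\in\Gamma$ is a sum of two nonzero elements of $\mathbb N\Gamma$. Since $\Delta E_\gamma\in u\otimes u$, each $E_\gamma$ is primitive. By (10) applied to $\mathfrak g^{(0)}$, we have $\dim\mathcal B(\Gamma)=\prod_\beta\ell_\beta=\dim u$. Lemma 3 applies.

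**Case 3: $\mathfrak g=G_2$ and $\ell=4$.** All $\ell_\beta$ equal $2$, so $\dim u=2^6$. Let $\alpha_1$ be short, and put $\gamma=2\alpha_1+\alpha_2$ and $\Gamma=(\alpha_2,\alpha_1,\gamma)$.

We have $u_{2\alpha_1}=0$, and $u_{\alpha_1+\alpha_2}$ is spanned by $E_1E_2$ and $E_2E_1$. So every product $yz$ of degree $\gamma$, with $y,z\in u_+$ homogeneous, is a multiple of $E_1E_2E_1$. One such product is the PBW monomial $p\ne0$ formed from $E_{\alpha_1}$ and $E_{\alpha_1+\alpha_2}$. Hence all of them are multiples of $p$. By Lemma 2, $E_\gamma$ is orthogonal to $p$, so
$$\langle\Delta E_\gamma,y\otimes z\rangle=\langle E_\gamma,yz\rangle=0\qquad(y,z\in u_+).$$
The form is nondegenerate, so $E_\gamma$ is primitive.

The Gram matrix of $\Gamma$ is
$$\begin{pmatrix}6&-3&0\\-3&2&1\\0&1&2\end{pmatrix}\equiv-\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&2\end{pmatrix}\pmod4 .$$
Thus $\mathcal B(\Gamma)=u_{q^{-1}}(A_3)^+$, which has dimension $2^6$ by (10). Lemma 3 applies, and (c) is proved. ∎

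## 7. The type of the target: proof of (d)

The first assertion is (1), because $2\mid r$ is equivalent to $4\mid\ell$, and $3\mid r$ is equivalent to $3\mid\ell$.

The braiding of $H$ is symmetric by (2). It is nontrivial exactly when $q^{(\alpha_i^*,\alpha_j^*)}=-1$ for some edge $\{i,j\}$ of the Dynkin diagram. Label the edge so that $d_i\ge d_j$. Then $(\alpha_i,\alpha_j)=-d_i$, and
$$q^{(\alpha_i^*,\alpha_j^*)}=\bigl(q^{d_i\ell_i}\bigr)^{-\ell_j}.$$
This is $-1$ exactly when $q^{d_i}$ has even order and $\ell_j$ is odd. The possibilities are as follows.

| $(d_i,d_j)$ | The sign is $-1$ when | Diagrams with such an edge |
|---|---|---|
| $(1,1)$ or $(3,1)$ | $\ell\equiv2\pmod4$ | simply laced of rank $\ge2$, $C_{n\ge3}$, $F_4$, $G_2$ |
| $(2,2)$ | $\ell\equiv4\pmod8$ | $B_{n\ge3}$, $F_4$ |
| $(2,1)$ | never | $B_n$, $C_n$, $F_4$ |

This proves (d) and completes the proof of the theorem. ∎

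**Remark.** Section 3 uses neither root vectors nor the finiteness of the root system. It applies unchanged to any symmetrizable Cartan datum. One takes for $\mathfrak g^{(\ell)}$ the Kac–Moody algebra with Cartan matrix $(\ell_ja_{ij}/\ell_i)$, and uses [K, Corollary 10.4] for (F5). So part (a) holds over $\mathbb C$ in that generality, with no condition on $\ell$ or on the diagram.

## References

[AAR] N. Andruskiewitsch, I. Angiono, F. Rossi Bertone, *A finite-dimensional Lie algebra arising from a Nichols algebra of diagonal type (rank 2)*, arXiv:1603.09387; *Lie algebras arising from Nichols algebras of diagonal type*, arXiv:1911.06586.

[ABG] S. Arkhipov, R. Bezrukavnikov, V. Ginzburg, *Quantum groups, the loop Grassmannian, and the Springer resolution*, J. Amer. Math. Soc. 17 (2004); arXiv:math/0304173.

[AS] N. Andruskiewitsch, H.-J. Schneider, *Pointed Hopf algebras*, in New Directions in Hopf Algebras, MSRI Publ. 43, 2002.

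[AV] I. Angiono, C. Vay, *Super quantum groups of divided powers à la Lusztig*, arXiv:2611.26505.

[F] P. Fiebig, *Representations and binomial coefficients*, arXiv:2310.08090.

[FTWY] M. Finkelberg, R. Travkin, J. Wan, R. Yang, *Degenerate Lusztig integral forms for basic classical Lie superalgebras*, arXiv:2612.11459.

[He] I. Heckenberger, *Classification of arithmetic root systems*, Adv. Math. 220 (2009).

[Hu] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[L1] G. Lusztig, *Quantum groups at roots of 1*, Geom. Dedicata 35 (1990).

[L2] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[Le] S. Lentner, *A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity*, Commun. Contemp. Math. 18 (2016); arXiv:1406.0865.

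[Mc] K. McGerty, *Hall algebras and quantum Frobenius*, Duke Math. J. 154 (2010); arXiv:math/0601150.

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
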